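\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,float,booktabs,natbib}
\usepackage[hidelinks]{hyperref}
\usepackage{cleveref}

\crefname{appendix}{appendix}{appendices}
\Crefname{appendix}{Appendix}{Appendices}
\newtheorem{lm}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\Crefname{lm}{Lemma}{Lemmas}
\Crefname{thm}{Theorem}{Theorems}
\Crefname{prop}{Proposition}{Propositions}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\DA}{{\rm DA}}
\newcommand{\DAD}{{\rm DA}_D}
\newcommand{\DAH}{{\rm DA}_H}

\begin{document}

\title{Safe manipulation in stable matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every stable matching mechanism can be manipulated, but an agent who sees only a few of the other reports may be unable to manipulate without risk. The RAT-degree of a mechanism is the smallest number of reports that can make a profitable manipulation risk-free. Deferred acceptance was known to have degree between one and three, and it was open whether another stable mechanism has a large degree. We settle both questions. Deferred acceptance has degree exactly three, and no stable mechanism does better. More generally, when only some pairs may match, the best degree is one less than the length of the shortest cycle of eligible pairs, and deferred acceptance attains it. When lists must be complete, deferred acceptance has degree three unless the long side proposes, in which case it has degree one. The best stable mechanism then has degree three in unbalanced markets and four in balanced markets with at least nine agents per side. Tolerating one blocking pair raises the best degree to $n-1$ in large balanced markets with $n$ agents.
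\end{abstract}

\maketitle

\section{Introduction}

Many clearinghouses collect rankings from both sides of a market and return a stable matching. The match for American medical residents works in this way \citep{roth1999redesign}, and so does the high school match introduced in New York City in 2003 \citep{abdulkadiroglu2005new}. No stable mechanism makes truthful reporting a dominant strategy for everyone \citep{roth1982economics}. A hospital can sometimes turn down a doctor it likes and thereby set off a sequence of rejections that brings it a doctor it likes more.

Such a manipulation can also backfire. If the better doctor never arrives, the hospital has given up a good candidate for nothing. Whether it can rule this out depends on what it knows. A hospital may learn the rankings of a few candidates and of a close competitor, but it is unlikely to learn those of the whole market. In this paper, we ask how many reports an agent must see before she can manipulate a stable mechanism without risk, and which stable mechanism makes this number largest.

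\citet{hartman2025degree} formalize the question. A manipulation is \emph{safe} if, given the reports that the agent observes, it never hurts her and sometimes helps her. The \emph{degree of risk-avoiding truthfulness} of a mechanism, or RAT-degree, is the smallest number of other agents whose reports can make a manipulation safe. We call it the \emph{degree}. For auctions and fair division among $n$ agents, they construct mechanisms of degree $n-1$. For stable matching, they show that deferred acceptance ($\DA$; \citealp{gale1962college}) has degree between one and three, and at most five without truncation. This leaves two problems open. What is the degree of $\DA$? Does some other stable mechanism have a degree that grows with the market?

We solve both problems with an idea that \citet{sirguiado2026credibility} develop for a different purpose. They study a designer who may cheat students who observe only part of the assignment. They show that, under a stable mechanism, whatever a student can explain has a \emph{simple explanation}, in which every other student asks only for her own assignment. We apply this idea to the agents whom a manipulator does not observe. If these agents are content with the partners they hold, they pass no rejection on. We use such reports to construct a scenario in which the manipulation fails.

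We prove three theorems. The first describes what a hospital must observe in order to manipulate doctor-proposing $\DA$ safely. We allow matches to be restricted to a public graph of eligible pairs, such as the pairs that have had an interview. A set of observed agents permits a safe manipulation, for some preferences, if and only if it contains an entire cycle of this graph through the hospital. Hence the degree of $\DA$ is $g-1$, where $g$ is the length of the shortest cycle. When all pairs are eligible, the degree is exactly three.

The second theorem shows that no stable mechanism has degree above $g-1$. Thus $\DA$ is optimal on every graph, and in the standard model the best degree does not grow with the market.

The third theorem concerns markets in which agents must rank all partners as acceptable. Here the identity of the proposers matters. The degree of $\DA$ remains three if the proposing side is weakly smaller, but it falls to one if that side is strictly larger. In unbalanced markets, $\DA$ with the short side proposing is optimal. In balanced markets, no stable mechanism has degree above four, and we construct one with degree four whenever each side has at least nine agents.\footnote{One range remains undecided. For complete lists and balanced markets with three to eight agents per side, we show only that the best degree is three or four.}

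We then consider three extensions. The value $g-1$ is unchanged when hospitals have several positions and can misreport their number. Lotteries over stable matchings do not relax any of our upper bounds. In contrast, the bounds disappear as soon as one blocking pair is tolerated. In large balanced markets, some mechanism with at most one blocking pair cannot be safely manipulated by an agent who misses even one report.

\Cref{sec:literature} reviews earlier work, and \Cref{sec:model} defines safe manipulations and the degree. \Cref{sec:main} states the three theorems, \Cref{sec:practice} treats the extensions, and \Cref{sec:conclusion} closes. \Cref{sec:proof} contains the proofs, and \Cref{sec:example} contains two further examples.

\subsection{Related literature}\label{sec:literature}

The closest paper is \citet{hartman2025degree}. Their notion refines the risk-avoiding truthfulness of \citet{bu2023existence} and is related to the dominating manipulations of \citet{conitzer2011dominating}. We raise their lower bound for $\DA$ from one to three and reduce their upper bound without truncation from five to three. We also optimize over all stable mechanisms. Our two new mechanisms borrow their idea of a \emph{volatile} rule, in which details of an unobserved report decide whom the mechanism favors. The new difficulty is that this report must be varied without changing the relevant stable matchings.

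Our method comes from \citet{sirguiado2026credibility}, who build on the innocent explanations of \citet{akbarpour2020credible} and \citet{moller2026transparent}. In their model the designer deviates, and students observe assignments. In ours a participant deviates, and she observes reports. Their simple explanations support one final matching. We adapt them in two ways: to freeze a tentative matching in the middle of $\DA$, and to support two stable matchings at once.

Other papers study incentives in matching under limited information. \citet{roth1999truncation} and \citet{coles2014optimal} consider expected utility. \citet{fernandez2020deferred} and \citet{chen2024regret} ask whether an agent can regret telling the truth after she sees the outcome, and they also construct scenarios in which a misreport does harm. \citet{immorlica2005marriage} and \citet{kojima2009incentives} show that rejection chains rarely return to the manipulator in large random markets with short lists. We ask when she can be certain that a chain returns.

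Our upper bounds start from the example of \citet{roth1982economics}, the truncations of \citet{gale1985machiavelli}, and the reorderings of \citet{teo2001gale}. Differences between the short and the long side of a market also appear in \citet{ashlagi2017unbalanced} and \citet{sirguiado2024strategic}.

\section{Model}\label{sec:model}

Let $D$ be a finite set of doctors and $H$ a finite set of hospitals, each with one position. Let $I=D\cup H$ and $n=|I|$. A publicly known bipartite graph $G$ between $D$ and $H$ lists the \textbf{eligible} pairs. Its \textbf{girth} $g$ is the number of agents on a shortest cycle. In the standard model, $G$ is complete, so $g=4$ when each side has at least two agents.

Each agent $i$ has a strict preference $P_i$ over her neighbors in $G$ and the outside option $\emptyset$, with associated weak preference $R_i$. A neighbor is \textbf{acceptable} if it is ranked above $\emptyset$. We consider two domains of preference profiles. Under \textbf{unrestricted lists}, every such preference is allowed. Under \textbf{complete lists}, $G$ is complete, and every true or reported preference ranks $\emptyset$ last. We write $\mathcal P$ for the domain in use.

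A \textbf{matching} $\mu$ is a set of disjoint eligible pairs. We write $\mu(i)$ for the partner of $i$, and $\mu(i)=\emptyset$ if she has none. It is \textbf{individually rational} if $\mu(i)\mathrel{R_i}\emptyset$ for all $i$. An eligible pair \textbf{blocks} $\mu$ if its members prefer each other to their assignments. A matching is \textbf{stable} if it is individually rational and no pair blocks it. A \textbf{mechanism} $\varphi$ assigns a matching $\varphi[P]$ to each $P\in\mathcal P$, and it is \textbf{stable} if $\varphi[P]$ is always stable under $P$. We denote doctor-proposing and hospital-proposing deferred acceptance by $\DAD$ and $\DAH$.

Before reporting, agent $i$ observes the preferences of a set of agents $\Gamma\subseteq I$ that includes herself. We call the members of $\Gamma$ \textbf{observed} and all other agents \textbf{unobserved}. Given a profile $P$, an \textbf{explanation} of her observation is a profile $Q\in\mathcal P$ such that $Q_j=P_j$ for every $j\in\Gamma$.

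\begin{definition}\label{def:safe}
A report $P_i'$ is a \textbf{safe manipulation} of $\varphi$ for agent $i$ at $(P,\Gamma)$ if both of the following hold:
\begin{itemize}
\item[(i)] $\varphi[P_i',Q_{-i}](i)\mathrel{R_i}\varphi[Q](i)$ for every explanation $Q$.
\item[(ii)] $\varphi[P_i',Q_{-i}](i)\mathrel{P_i}\varphi[Q](i)$ for some explanation $Q$.
\end{itemize}
\end{definition}

We say that $P_i'$ is \textbf{harmful} at an explanation that violates~(i), and \textbf{profitable} at an explanation that satisfies~(ii).

\begin{definition}[\citealp{hartman2025degree}]
The \textbf{degree} of $\varphi$ is the smallest value of $|\Gamma|-1$ over all $i$, $P$, and $\Gamma$ such that $i$ has a safe manipulation of $\varphi$ at $(P,\Gamma)$. If there is no safe manipulation, the degree is $n$.
\end{definition}

A higher degree means that a cautious agent needs more information to manipulate. Degree $n$ is equivalent to strategy-proofness for both sides.

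\section{Main results}\label{sec:main}

We first study unrestricted lists, beginning with deferred acceptance and then turning to all stable mechanisms. We state the results for $\DAD$. Those for $\DAH$ follow by exchanging the two sides.

Doctors never gain from manipulating $\DAD$ \citep{dubins1981machiavelli,roth1982economics}. Our first result identifies the observations that can allow a hospital to do so safely.

\begin{thm}\label{thm:DA}
Suppose that lists are unrestricted.
\begin{itemize}
\item[(i)] Fix a hospital $h$ and a set $\Gamma\ni h$. There is a profile $P$ such that $h$ has a safe manipulation of $\DAD$ at $(P,\Gamma)$ if and only if $\Gamma$ contains all agents of some cycle of $G$ through $h$.
\item[(ii)] $\DAD$ has degree $g-1$ if $G$ has a cycle, and degree $n$ otherwise.
\end{itemize}
\end{thm}

To see why \Cref{thm:DA} holds, run $\DAD$ for as long as the hospital's true and false reports call for the same rejections. If the false report matters, we reach a point at which it makes the hospital keep a worse option than the true report would. The hospital avoids a loss only if it later receives a new proposal.

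At this point we give the unobserved agents a simple explanation. Each of them declares unacceptable all partners with whom she has not yet exchanged a proposal. This leaves the earlier steps unchanged. From now on, however, an unobserved doctor who is rejected leaves the market, and an unobserved hospital keeps the doctor it holds. A chain of rejections can therefore return to the manipulator only through observed agents, and a chain that returns contains a cycle.

A mechanism could try to deter more manipulations by choosing among stable matchings in a less predictable way. The next result shows that this does not raise the degree.

\begin{thm}\label{thm:stable}
Suppose that lists are unrestricted and $G$ has a cycle. Every stable mechanism has degree at most $g-1$. Hence $\DAD$ has the highest degree among stable mechanisms.
\end{thm}

The reason is that a cycle can be closed off from the rest of the market. If its members list only their two neighbors, unobserved reports cannot affect which matchings are stable for them. With suitable rankings, the cycle has two stable matchings, and any member can secure the one she prefers by dropping her second choice. The mechanism cannot punish this report because stability leaves it no alternative.

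In the standard model, \Cref{thm:DA,thm:stable} show that the best degree is three at every market size with at least two agents per side. Restricting eligibility helps only slowly. If every agent has at least three eligible partners, the best degree is below $2\log_2 n$.\footnote{Counting the agents within distance $g/2-1$ of either end of an edge gives the standard bound $n\geq 2(2^{g/2}-1)$.} Stability alone does not guarantee the degree of $\DAD$, as \Cref{exp:low} in \Cref{sec:example} shows.

The manipulation behind \Cref{thm:stable} shortens a list. One might hope to do better by requiring agents to rank everyone. Our third result determines what this requirement achieves.

\begin{thm}\label{thm:complete}
Suppose that lists are complete and each side has at least three agents.
\begin{itemize}
\item[(i)] $\DAD$ has degree three if $|D|\leq|H|$, and degree one if $|D|>|H|$.
\item[(ii)] If $|D|\neq|H|$, every stable mechanism has degree at most three.
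\item[(iii)] If $|D|=|H|$, every stable mechanism has degree at most four. If $|D|=|H|\geq 9$, some stable mechanism has degree four.
\end{itemize}
\end{thm}

Part~(i) depends on where a rejection chain can end. If $|D|\leq|H|$, some hospital is empty whenever two doctors compete for the manipulator. An unobserved doctor can go there instead of leaving the market, so the argument for \Cref{thm:DA} survives. If $|D|>|H|$, some doctor must end up unmatched, and she proposes to every hospital on the way. A hospital can use this fact in place of information about the doctors, and one competitor's report is enough.\footnote{The manipulation that gives the upper bound of three only swaps two adjacent doctors. It remains safe if unobserved agents may submit short lists.}

For parts~(ii) and~(iii), notice that an agent can imitate a truncation by promoting an inferior partner who is sure to want her. On the short side of an unbalanced market, she knows that such a partner exists. In a balanced market, she must observe one, which costs a fourth report. To make that report necessary, our mechanism switches between $\DAD$ and $\DAH$ according to fine details of the submitted lists. Whenever an agent who sees at most three other reports could gain, some explanation has her side favored if she tells the truth and disfavored if she does not. A fair coin between the two versions of $\DA$ does not achieve this (\Cref{exp:coin} in \Cref{sec:example}).

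\Cref{thm:complete} thus gives a reason to let the short side propose when lists are complete. That version of $\DA$ is optimal, whereas the other version can be safely manipulated after seeing one report.

\section{Stable matching in practice}\label{sec:practice}

Actual clearinghouses differ from our model in several ways. Hospitals may have several positions (\Cref{sec:quota}), the designer may randomize (\Cref{sec:lottery}), and a small violation of stability may be tolerable (\Cref{sec:near}). We examine how each feature affects the degree.

\subsection{Several positions}\label{sec:quota}

Residency programs and schools usually admit more than one applicant. This creates new manipulations, because a hospital can conceal positions \citep{sonmez1997manipulation}.

Suppose that each hospital reports a ranking of doctors and a quota $q_h\geq1$, and that observing a hospital reveals both. Its preference over sets of doctors is strict and responsive \citep{roth1985college}, and sets above its true quota are unacceptable. Thus its most-preferred subset of any set consists of the $q_h$ best acceptable doctors in that set, or all acceptable ones if there are fewer. Stability and $\DAD$ are defined as usual for this model.

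\begin{prop}\label{prop:quota}
Suppose that lists are unrestricted. \Cref{thm:DA,thm:stable} hold when hospitals report both rankings and quotas.
\end{prop}

A hospital may now start several rejection chains at once. The simple explanation stops all of them at the unobserved agents. Hence misreporting a quota, alone or together with a ranking, does not reduce the information needed for a safe manipulation.

\subsection{Lotteries}\label{sec:lottery}

A designer who wants to treat the two sides evenly may draw a stable matching at random. A \textbf{random stable mechanism} assigns to each profile a lottery over its stable matchings. We apply \Cref{def:safe} to expected utility, for any utility functions that represent the agents' preferences.

\begin{prop}\label{prop:lottery}
The upper bounds in \Cref{thm:stable} and in parts~(ii) and~(iii) of \Cref{thm:complete} hold for every random stable mechanism.
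\end{prop}

In each manipulation behind these bounds, either the false report guarantees the agent's first choice, or the true report guarantees the worst outcome that the false report can produce. Randomization adds no risk to either comparison.

\subsection{One blocking pair}\label{sec:near}

Our upper bounds rely on stability leaving the mechanism no way to punish a manipulator. We now ask how much it must be relaxed to remove them. Call a mechanism \textbf{nearly stable} if its outcome is always individually rational and has at most one blocking pair.

\begin{prop}\label{prop:near}
Let $G$ be complete, and let $s\leq \ell$ be the sizes of the two sides. Suppose that $(s-1)!\geq 48\,\ell^6(\ell+1)$, which holds when $s=\ell\geq 14$.
\begin{itemize}
\item[(i)] Under either unrestricted or complete lists, some nearly stable mechanism has degree at least $n-1$.
\item[(ii)] Under unrestricted lists, no nearly stable mechanism has degree $n$.
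\end{itemize}
\end{prop}

The mechanism deletes one eligible pair and runs a version of $\DA$ on the remaining graph. The pair and the version depend on details of all reports. An agent who misses one report cannot exclude that the truth would bring her the best partner she can hope for, while her lie would delete precisely that match.

This mechanism is not meant for use, since it deliberately makes the outcome sensitive to minor details. It shows that the constant bounds of \Cref{sec:main} are a consequence of exact stability.

\section{Conclusion}\label{sec:conclusion}

The manipulability of stable mechanisms matters less if a successful manipulation requires information that participants lack. We have determined how much information is required in the worst case. In the standard model, three reports are enough to manipulate any stable mechanism safely, and two are never enough to manipulate deferred acceptance.

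The results also show which information is sensitive. Under deferred acceptance with unrestricted lists, a hospital may see many reports without obtaining a safe manipulation, provided that they do not cover a cycle through it. Requiring complete lists raises the best degree by at most one, and it lowers the degree of deferred acceptance when the long side proposes.

\appendix
\section{Omitted proofs}\label[appendix]{sec:proof}

A \emph{stable partner} of an agent is her assignment, possibly $\emptyset$, in some stable matching. We use three facts about one-to-one markets.
\begin{itemize}
\item[(F1)] $\DAD[P]$ is stable, and it gives each doctor her best stable partner and each hospital its worst. The reverse holds for $\DAH[P]$ \citep{gale1962college,mcvitie1971stable}.
\item[(F2)] If $\mu$ is stable under $(P_i',P_{-i})$, then, according to $P_i$, agent $i$ weakly prefers her best stable partner under $P$ to $\mu(i)$ \citep{demange1987further}. In particular, proposers never gain from manipulating $\DA$.
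\item[(F3)] If two agents rank each other first, the stable matchings are exactly those obtained by adding this pair to a stable matching of the market without them. This follows directly from the definition of stability.
\end{itemize}

\subsection{Proof of Section~\ref{sec:main}}

\subsubsection{Proof of Theorem~\ref{thm:DA}}

Fix a cycle $Z$ of $G$ and a direction around it. Its members have \emph{cyclic preferences} if each ranks her successor first, her predecessor second, and $\emptyset$ third.

\begin{lm}\label{lm:cycle}
Let $\mu$ be a matching that, under the reported preferences, is individually rational and has no blocking pair within $Z$.
\begin{itemize}
\item[(i)] If all members of $Z$ report cyclic preferences, then either all doctors or all hospitals in $Z$ receive their second choices.
\item[(ii)] If one member $i$ lists only her successor as acceptable and the others report cyclic preferences, then $i$ receives her successor.
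\end{itemize}
\end{lm}

\begin{proof}[Proof of \Cref{lm:cycle}]
By individual rationality, members of $Z$ are matched only along edges of $Z$. A member who reports cyclic preferences is matched, since otherwise she blocks with her predecessor, who ranks her first. In part~(i), $\mu$ therefore contains one of the two perfect matchings of $Z$. In each of them, all members on one side receive their predecessors. In part~(ii), all members other than $i$ are matched. Since $Z$ has an even number of members, $i$ is matched too, and her partner must be her successor.
\end{proof}

The next argument allows for quotas, so that it also applies to \Cref{prop:quota}. Given a hospital's report, its \emph{choice} from a set of doctors consists of the best acceptable doctors in the set, up to its quota. A doctor who is not chosen from a set is not chosen from any larger set.

A \emph{run} of $\DAD$ starts with all doctors free and takes steps of the following two kinds, in any order.
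\begin{itemize}
\item A free doctor proposes to the best acceptable hospital to which she has not yet proposed, and waits there.
\item A hospital rejects a waiting doctor who is not in its choice from all doctors who have proposed to it so far. She becomes free.
\end{itemize}
Every run that cannot be extended ends at the outcome of $\DAD$.\footnote{We recall the standard argument. The final matching is stable. Let $\mu$ be any stable matching, and suppose that $d$ is the first doctor rejected by her $\mu$-partner $y$. Then $y$ prefers $q_y$ of its proposers to $d$, and one of them is not assigned to $y$ by $\mu$. That doctor has not been rejected by her $\mu$-partner, so she blocks $\mu$ with $y$. Hence no such rejection occurs, and the final matching is doctor-optimal.}

Fix a hospital $h$, an explanation $Q$ of its observation, and a report $P_h'$. Let $C$ and $C'$ be its choice functions under $P_h$ and $P_h'$. Consider a run in which the other agents report $Q_{-h}$ and $h$ rejects a doctor only if she is chosen by neither $C$ nor $C'$ from its proposers so far. Continue until no such step is possible. We call the result the \emph{paused run} at $Q$.

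Let $S$ be the set of doctors who have proposed to $h$ at the pause, and let
\[
A=C(S),\qquad A'=C'(S).
\]
The doctors waiting at $h$ are those in $A\cup A'$. Every other hospital holds its choice from its proposers, and no free doctor has an acceptable hospital left. We say that an explanation $\widehat Q$ \emph{preserves} the paused run if all its steps remain valid when the other agents report $\widehat Q_{-h}$.

\begin{lm}\label{lm:pause}
Consider the paused run at $Q$.
\begin{itemize}
\item[(i)] If $A=A'$, then $\DAD[P_h',Q_{-h}]=\DAD[Q]$.
\item[(ii)] If $A\neq A'$ and $\widehat Q$ preserves the paused run, then $\DAD[\widehat Q](h)\mathrel{R_h}A\mathrel{P_h}A'$.
\end{itemize}
\end{lm}

\begin{proof}[Proof of \Cref{lm:pause}]
Each step of the paused run is valid under both reports of $h$. If $A=A'$, the run cannot be extended under either report, which proves part~(i). For part~(ii), extend the run under $\widehat Q$. Hospital $h$ ends with its most-preferred subset of a set that contains $S$, and it weakly prefers this subset to $A$. Moreover, $A$ is its most-preferred subset of $S$, and $A'$ is a different subset of $S$.
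\end{proof}

\begin{lm}\label{lm:simple}
Suppose that lists are unrestricted and $\Gamma$ contains no cycle through $h$. If the paused run at some explanation has $A\neq A'$, then $P_h'$ is harmful under $\DAD$ at some explanation.
\end{lm}

\begin{proof}[Proof of \Cref{lm:simple}]
Let $Q$ be the given explanation, and construct $\widehat Q$ as follows. Each unobserved agent moves below $\emptyset$ every neighbor with whom she exchanged no proposal in the paused run. She keeps the order of her other options, and quotas are unchanged. An unobserved doctor keeps the initial part of her list that she has used. An unobserved hospital keeps its ranking of its proposers and $\emptyset$. Thus $\widehat Q$ is an explanation that preserves the paused run.

Extend the run under $(P_h',\widehat Q_{-h})$, and call a proposal \emph{new} if it is made after the pause. An unobserved doctor makes no new proposal. An unobserved hospital finds every new proposer unacceptable, so it never rejects a doctor it held at the pause.

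Suppose that $h$ receives a new proposal, and let $a$ be the first doctor to make one. Let $B$ be the union of those connected components of the graph induced by $\Gamma\setminus\{h\}$ that meet $A\setminus A'$. We show by induction that every new proposal, up to and including that of $a$ to $h$, is made by a doctor in $B$.

Let $d$ make such a proposal. Then $d$ is observed. She was waiting at some hospital $y$ at the pause, and $y$ has since rejected her. If $y=h$, then $d\in A\setminus A'$, because $h$ has not yet received a new proposal. Hence $d\in B$. If $y\neq h$, then $y$ is observed and has received an earlier new proposal. By induction, that proposal came from a doctor in $B$. Hence $y\in B$ and $d\in B$.

It follows that a path within $\Gamma\setminus\{h\}$ joins $a$ to some $b\in A\setminus A'$. We have $a\neq b$, since $b\in S$ and $a\notin S$. Both are neighbors of $h$, so $\Gamma$ contains a cycle through $h$, a contradiction.

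Therefore $h$ receives no new proposal and ends with $A'$. By \Cref{lm:pause}~(ii), $P_h'$ is harmful at $\widehat Q$.
\end{proof}

\begin{proof}[Proof of \Cref{thm:DA}]
For part~(i), suppose first that $\Gamma$ contains no cycle through $h$. If $P_h'$ is profitable at an explanation, then the paused run there has $A\neq A'$ by \Cref{lm:pause}~(i). By \Cref{lm:simple}, $P_h'$ is harmful at some explanation. Thus $h$ has no safe manipulation.

Suppose next that $\Gamma$ contains a cycle $Z$ through $h$, and let its members have cyclic preferences. Under $\DAD$, each doctor in $Z$ proposes to her successor and is never rejected. Hence $h$ receives its second choice. If $h$ lists only its first choice, it receives that doctor at every explanation by \Cref{lm:cycle}~(ii). This is a safe manipulation.

Part~(ii) follows from part~(i) and (F2), since every cycle contains a hospital.
\end{proof}

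\subsubsection{Proof of Theorem~\ref{thm:stable}}

\begin{proof}[Proof of \Cref{thm:stable}]
Let $\varphi$ be stable, and let $Z$ be a cycle with $g$ members. Fix a profile $P$ at which they have cyclic preferences. By \Cref{lm:cycle}~(i), some member $i$ receives her second choice in $\varphi[P]$. Let $\Gamma$ consist of the members of $Z$, and let $i$ list only her first choice. By \Cref{lm:cycle}~(ii), she receives it at every explanation. This report is never harmful, and it is profitable at $P$. Hence the degree of $\varphi$ is at most $g-1$. By \Cref{thm:DA}, $\DAD$ attains this bound.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:complete}}

Except in \Cref{lm:selector}, which applies to both domains, lists are complete in this subsection. The upper bounds use doctors $a,b,c$ and hospitals $h,y,z$. We call $\{a,b,h,y\}$ the \emph{block} and give its members the following preferences, completed arbitrarily:
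\begin{table}[H]
\centering
\begin{tabular}{ll|ll}
$P_a$ & $P_b$ & $P_h$ & $P_y$\\ \hline
$y$ & $h$ & $a$ & $b$\\
$h$ & $y$ & $b$ & $a$\\
$z$ & $\vdots$ & $c$ & $\vdots$
\end{tabular}
\end{table}

\begin{lm}\label{lm:block}
Suppose that one member $i$ of the block reports any list that starts with her true first choice, and the other three report truthfully. Whatever the remaining agents report, every stable matching matches the four members among themselves.
\end{lm}

\begin{proof}[Proof of \Cref{lm:block}]
Each member other than $i$ is ranked first by her second choice. She therefore receives her first or second choice. In particular, both members on the side opposite to $i$ are matched within the block, and hence all four are.
\end{proof}

The lower bounds use the following counterpart of \Cref{lm:simple}. With complete lists, $A\neq A'$ means that $A$ and $A'$ consist of two different single doctors.

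\begin{lm}\label{lm:simple-complete}
Fix a hospital $h$, an observation $(P,\Gamma)$, and a report $P_h'$. Suppose that $|D|\leq|H|$ or $\Gamma=\{h\}$, and that the paused run at some explanation has $A\neq A'$. Then one of the following holds:
\begin{itemize}
\item[(i)] $P_h'$ is harmful under $\DAD$ at some explanation.
\item[(ii)] $|\Gamma|\geq4$. Moreover, if $|\Gamma|=4$, then $\Gamma$ consists of $h$, a hospital $y$, and two doctors $a,b$ such that $y\mathrel{P_a}h$, $h\mathrel{P_b}y$, $a\mathrel{P_h}b$, and $b\mathrel{P_y}a$.
\end{itemize}
\end{lm}

\begin{proof}[Proof of \Cref{lm:simple-complete}]
Write $A=\{b\}$ and $A'=\{c\}$. Change the given explanation so that each unobserved hospital ranks the doctors who have proposed to it, in their original order, above all other doctors. This preserves the paused run. In any extension, an unobserved hospital never rejects a doctor it held at the pause.

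Suppose first that $\Gamma=\{h\}$. Under $P_h'$, hospital $h$ rejects $b$, who displaces no one. Thus $h$ ends with $c$, and (i) holds by \Cref{lm:pause}~(ii).

Suppose next that $|D|\leq|H|$. At the pause, at most $|D|-2$ doctors wait at the $|H|-1$ hospitals other than $h$. One of these hospitals, say $x$, is therefore empty. Since lists are complete, $x$ has received no proposal. In particular, no doctor is free at the pause. Let each unobserved doctor move $x$ directly below the hospital at which she waits. The resulting explanation $\widehat Q$ still preserves the paused run.

Extend the run under $(P_h',\widehat Q_{-h})$. Hospital $h$ rejects $b$. From then on, at most one doctor is free at a time, and the run ends when an empty hospital receives a proposal. The first new proposal of an unobserved doctor goes to $x$ and ends the run.

If $h$ ends with a doctor worse than $b$, then (i) holds by \Cref{lm:pause}~(ii). Otherwise it ends with a doctor $a$ such that $a\mathrel{P_h}b$. Since $b$ is the best doctor in $S$, we have $a\notin S$. We identify three observed agents other than $h$.
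\begin{itemize}
\item Doctor $a$ makes a new proposal to $h\neq x$, so she is observed.
\item Doctor $b$ makes the first new proposal, and it does not end the run. Hence she is observed.
\item At the pause, $a$ waits at a hospital $y\neq h$, so $y\mathrel{P_a}h$. This hospital later rejects her, so it is observed.
\end{itemize}
Thus $|\Gamma|\geq4$. Hospital $y$ rejects $a$ in favor of a new proposer, who is observed because $y\neq x$. If $|\Gamma|=4$, this proposer must be $b$. Then $b\mathrel{P_y}a$, and $h\mathrel{P_b}y$ because $b$ proposed to $h$ earlier. Hence (ii) holds.
\end{proof}

The next three lemmas prepare the mechanism of degree four.

\begin{lm}\label{lm:witness}
Suppose that $|D|=|H|$, $|\Gamma|\leq4$, and hospital $h$ has two different stable partners at some explanation. For every report $P_h'$, including $P_h$, there is an explanation $Q^*$ such that
\begin{equation}\label{eq:witness}
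\DAH[Q^*](h)\mathrel{P_h}\DAD[P_h',Q^*_{-h}](h).
\end{equation}
\end{lm}

\begin{proof}[Proof of \Cref{lm:witness}]
Let $Q$ be the given explanation, and consider its paused run. If $A=A'$, then $Q^*=Q$ satisfies \eqref{eq:witness} by \Cref{lm:pause}~(i) and (F1). Otherwise, apply \Cref{lm:simple-complete}.

In its case~(i), let $Q^*$ be an explanation at which $P_h'$ is harmful under $\DAD$. Since $\DAH[Q^*](h)\mathrel{R_h}\DAD[Q^*](h)$, we obtain \eqref{eq:witness}.

In its case~(ii), $\Gamma=\{a,b,h,y\}$, so there are equally many unobserved doctors and hospitals. Pair them up, and let the members of each pair rank each other first in $Q^*$. By (F3), we may remove these pairs. In the remaining market, the hospitals have different first choices, so $\DAH$ assigns $a$ to $h$ when $h$ is truthful. The doctors also have different first choices, so $\DAD$ assigns $b$ to $h$ whatever complete list it reports. Since $a\mathrel{P_h}b$, we obtain \eqref{eq:witness}.
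\end{proof}

\begin{lm}\label{lm:pair}
If, in addition, $|D|=|H|\geq9$, the explanation $Q^*$ in \Cref{lm:witness} can be chosen so that two unobserved agents rank each other first.
\end{lm}

\begin{proof}[Proof of \Cref{lm:pair}]
Let $Q$ be an explanation at which $h$ has two stable partners. Let $\mu=\DAD[Q]$ and $\nu=\DAH[Q]$. Both matchings are perfect, and $\mu(h)\neq\nu(h)$.

Call an agent \emph{involved} if she is observed or is matched to an observed agent by $\mu$ or $\nu$. Each observed agent accounts for at most two involved agents on either side. Since $|\Gamma|\leq4$, some doctor $d_0$ and some hospital $h_0$ are not involved. Obtain $\mu'$ from $\mu$ by matching $d_0$ with $h_0$ and their former partners with each other, leaving $\mu$ unchanged if it already pairs them. Obtain $\nu'$ from $\nu$ in the same way. No observed agent changes partner.

Define an explanation $Q'$ as follows. Each unobserved doctor $d$ ranks $\mu'(d)$ first and, if it is different, $\nu'(d)$ second. Each unobserved hospital $y$ ranks $\nu'(y)$ first and, if she is different, $\mu'(y)$ second. Then $d_0$ and $h_0$ rank each other first.

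We claim that $\mu'$ is stable under $Q'$. Suppose that $(d,y)$ blocks it. Doctor $d$ is observed, since unobserved doctors have their first choices. If $y$ is observed, then $(d,y)$ blocks $\mu$ under $Q$, which is impossible. If $y$ is unobserved, then $d=\nu'(y)$, so $y=\nu(d)$. This is impossible because $d$ weakly prefers $\mu(d)$ to $\nu(d)$ by (F1). The same argument with the sides exchanged shows that $\nu'$ is stable under $Q'$.

Remove $d_0$ and $h_0$ from the market and from all lists. By (F3), $h$ has two stable partners in the smaller market. Apply \Cref{lm:witness} there, and then restore the two agents as each other's first choices. Observed agents return to their original lists, and the other unobserved agents rank the restored partner last. By (F3), the resulting explanation satisfies \eqref{eq:witness}.
\end{proof}

The last lemma constructs a volatile rule in the sense described in \Cref{sec:literature}. A \emph{comparison} is a triple $(i,u,v)$, where $u$ and $v$ are distinct options of agent $i$. Under complete lists, we do not count $\emptyset$ as an option.

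\begin{lm}\label{lm:selector}
Let $L\geq20$ be the number of comparisons, and let $\mathcal R$ be a set with $\rho\leq L$ elements. Suppose that every agent has at least $6L\rho^2$ reports with any given first choice. There is a function $\sigma:\mathcal P\to\mathcal R$ with the following property. For every profile $Q$, agents $i\neq j$, report $P_i'\neq Q_i$, and $r,r'\in\mathcal R$, agent $j$ has a report $Q_j^*$ with the same first choice as $Q_j$ such that
\[
\sigma(Q_i,Q_j^*,Q_{-ij})=r\qquad\text{and}\qquad\sigma(P_i',Q_j^*,Q_{-ij})=r'.
\]
\end{lm}

\begin{proof}[Proof of \Cref{lm:selector}]
Let $T=L\rho^2$, and call the integers modulo $6T$ \emph{keys}. Reserve $T$ keys, one for each combination of a comparison and an ordered pair $(r,r')\in\mathcal R^2$.

We first label the unreserved keys with elements of $\mathcal R$ so that, for every nonzero key $\delta$ and all $r,r'$, some unreserved keys $\kappa$ and $\kappa+\delta$ have labels $r$ and $r'$. Draw the labels independently and uniformly. Adding $\delta$ splits the keys into cycles of length at least two. A cycle of length $t\geq2$ contains $\lfloor t/2\rfloor\geq t/3$ disjoint consecutive pairs. Hence there are at least $2T$ disjoint pairs $(\kappa,\kappa+\delta)$, and at least $T$ of them contain no reserved key. The probability that none of these has labels $(r,r')$ is at most $(1-\rho^{-2})^T\leq e^{-L}$. There are fewer than $6T\rho^2\leq6L^5$ triples $(\delta,r,r')$, and $6L^5e^{-L}<1$ for $L\geq20$. Thus a suitable labeling exists. Fix one.

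Next, give each report of each agent a \emph{code}, which is a key, so that her reports with any given first choice take all $6T$ codes. The key of a profile is the sum of its codes. If this key is unreserved, let $\sigma$ be its label. If it is reserved for $(i,u,v)$ and $(r,r')$, let $\sigma$ be $r$ when $i$ ranks $u$ above $v$, and $r'$ otherwise.

To verify the property, let $\delta$ be the code of $P_i'$ minus the code of $Q_i$. Agent $j$ can make the key of $(Q_i,Q_j^*,Q_{-ij})$ equal to any $\kappa$ without changing her first choice. The key under $P_i'$ is then $\kappa+\delta$. If $\delta\neq0$, take $\kappa$ from the labeling. If $\delta=0$, choose $u$ and $v$ such that $Q_i$ ranks $u$ above $v$ and $P_i'$ does not, and take the key reserved for $(i,u,v)$ and $(r,r')$.
\end{proof}

\begin{proof}[Proof of \Cref{thm:complete}]
We begin with the lower bounds in part~(i). By (F2), only hospitals can gain under $\DAD$. If $P_h'$ is profitable at an explanation, then $A\neq A'$ there by \Cref{lm:pause}~(i). By \Cref{lm:simple-complete}, the report is harmful at some explanation if $\Gamma=\{h\}$, and also if $|D|\leq|H|$ and $|\Gamma|\leq3$. Thus the degree is at least one, and at least three when $|D|\leq|H|$.

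For the upper bound of three, let $h$ observe the block. Under truthful reports, $y$ rejects $a$ only after $b$ has been rejected by $h$, and $h$ rejects $b$ only after $a$ has been rejected by $y$. Neither rejection can come first, so $h$ receives $b$ at every explanation. Let $h$ instead report $a,c,b,\dots$. By \Cref{lm:block}, it always receives $a$ or $b$. If $c$ ranks $h$ first, it receives $a$, since otherwise $(c,h)$ blocks. This is a safe manipulation.

For the upper bound of one, suppose that $|D|>|H|=k$. Let the true list of $h$ begin $d_1,\dots,d_{k-1},b,c$. Let $h$ observe one other agent, a hospital $y$ whose list begins $b,d_1$. Let $P_h'$ swap $b$ and $c$.

Fix an explanation $Q$, and let $\nu=\DAD[P_h',Q_{-h}]$. We claim that $\nu(h)\in\{d_1,\dots,d_{k-1}\}$. Otherwise, each of these doctors is matched elsewhere, since she would block with $h$ if unmatched. They then fill the other $k-1$ hospitals. Doctor $b$ is matched, since she would otherwise block with $y$, so $\nu(h)=b$. But then $c$ is unmatched and blocks with $h$ under $P_h'$. This proves the claim. The two reports of $h$ therefore rank the same doctors above $\nu(h)$, so $\nu$ is stable under $Q$. By (F1), $\nu(h)\mathrel{R_h}\DAD[Q](h)$, and $P_h'$ is never harmful.

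Now match $b$ to $h$, $d_1$ to $y$, and $d_2,\dots,d_{k-1}$ to the other hospitals. Consider an explanation in which every unobserved matched agent ranks her partner first. This matching is stable, because matched doctors have their first choices and every hospital prefers its partner to all unmatched doctors. By (F1), truthful reporting gives $h$ no one better than $b$. By the claim, $P_h'$ is profitable. This completes part~(i).

For part~(ii), assume without loss of generality that $|D|>|H|$. Fix a stable mechanism $\varphi$, and let $\Gamma$ be the block. By \Cref{lm:block}, $h$ receives $a$ or $b$ at every explanation. We distinguish two cases.

Suppose first that $h$ receives $b$ at some explanation. Let $h$ report $a$ first and $b$ as its last doctor. In every stable matching, the block is matched within itself and some doctor outside it is unmatched. She would block with $h$ if $h$ held $b$. Thus $h$ receives $a$ at every explanation, and the manipulation is safe.

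Suppose instead that $h$ receives $a$ at every explanation. Then $a$ always receives her second choice. Let her report $y,z,h,\dots$. By \Cref{lm:block}, she always receives $y$ or $h$. If $z$ ranks her first, she receives $y$, since otherwise $(a,z)$ blocks. This manipulation is safe. In both cases, the degree is at most three.

For the upper bound in part~(iii), fix a stable mechanism $\varphi$. Let $P$ contain the block, with $c$ ranking $h$ first and $z$ ranking $a$ first. By \Cref{lm:block}, either $h$ or $a$ receives its second choice in $\varphi[P]$. If $h$ does, let it observe the block and $c$, and report $a,c,b,\dots$. As above, it then receives $a$ at every explanation. If $a$ does, let her observe the block and $z$, and report $y,z,h,\dots$. She then receives $y$ at every explanation. Hence the degree is at most four.

Finally, suppose that $|D|=|H|=m\geq9$. Apply \Cref{lm:selector} with $\mathcal R=\{\DAD,\DAH\}$ and $L=2m^2(m-1)$. Its condition is $(m-1)!\geq48m^2(m-1)$, which holds for $m\geq9$. Let $\varphi$ run the mechanism $\sigma(P)$ at each profile $P$. Then $\varphi$ is stable.

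Suppose that an agent with $|\Gamma|\leq4$ has a report that is profitable at some explanation. The property of $\sigma$ is symmetric in the two sides, so we may assume that this agent is a hospital $h$, with report $P_h'\neq P_h$. By (F2), $h$ has two different stable partners at that explanation. By \Cref{lm:pair}, some explanation $Q^*$ satisfies \eqref{eq:witness} and has two unobserved agents $d_0$ and $h_0$ who rank each other first. By (F3), \eqref{eq:witness} remains true however $d_0$ orders her other hospitals. By \Cref{lm:selector}, we can choose this order so that $\varphi$ runs $\DAH$ when $h$ reports $P_h$ and $\DAD$ when it reports $P_h'$. The report is then harmful. Therefore $\varphi$ has degree at least four, and hence exactly four.
\end{proof}

\subsection{Proof of Section~\ref{sec:practice}}

\subsubsection{Proof of Proposition~\ref{prop:quota}}

\begin{proof}[Proof of \Cref{prop:quota}]
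Doctors cannot gain from manipulating $\DAD$ in this model \citep{roth1985college}. \Cref{lm:pause,lm:simple} were proved for arbitrary true and reported quotas. Hence a hospital with a safe manipulation of $\DAD$ must observe a cycle through itself.

For the converse and for \Cref{thm:stable}, give every hospital on the cycle a quota of one. \Cref{lm:cycle} does not depend on the reports or quotas of agents outside the cycle. The two manipulations constructed from it therefore remain safe.
\end{proof}

\subsubsection{Proof of Proposition~\ref{prop:lottery}}

\begin{proof}[Proof of \Cref{prop:lottery}]
Consider the profiles used for \Cref{thm:stable} and for the upper bound in \Cref{thm:complete}~(iii). At each of them, one of the candidate manipulators receives her second choice with positive probability. Her manipulation gives her first choice in every stable matching at every explanation. It is therefore safe.

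For \Cref{thm:complete}~(ii), the same argument applies if $h$ receives $b$ with positive probability at some explanation. Otherwise, $a$ receives her second choice with certainty at every explanation. Her manipulation always gives a lottery over her first two choices, and it gives her first choice with certainty when $z$ ranks her first. It is therefore safe.
\end{proof}

\subsubsection{Proof of Proposition~\ref{prop:near}}

\begin{proof}[Proof of \Cref{prop:near}]
The size condition implies $s\geq14$. For part~(i), let $\mathcal R$ consist of the mechanisms that delete one pair $e$ from $G$ and then run $\DAD$ or $\DAH$. Their outcomes are individually rational, and only $e$ can block. We have $\rho=2s\ell\leq2\ell^2$ and $\max\{20,\rho\}\leq L\leq2\ell^2(\ell+1)$. Each agent has at least $(s-1)!\geq6L\rho^2$ reports with any given first choice. Take $\sigma$ from \Cref{lm:selector}, and let $\varphi$ run $\sigma(P)$ at each profile $P$. Then $\varphi$ is nearly stable.

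Suppose that agent $i$ does not observe agent $j$, and that $P_i'$ is profitable at some explanation. Let $p$ be the best outcome for $i$ among $r[Q](i)$, where $r$ ranges over $\mathcal R$ and $Q$ over all explanations. Applying (F1) and (F2) to each graph with one deleted pair gives
\begin{equation}\label{eq:best}
p\mathrel{R_i}r[P_i',Q_{-i}](i)\qquad\text{for every $r\in\mathcal R$ and every explanation $Q$.}
\end{equation}
Since $\varphi$ is individually rational and $P_i'$ is sometimes profitable, \eqref{eq:best} implies $p\neq\emptyset$.

Choose $r$ and $Q$ with $r[Q](i)=p$, and let $e$ be the pair that $r$ deletes. By (F1), we may assume that the side of $i$ proposes in $r$. Let $\mu=r[Q]$. Replace $Q_j$ by any report that ranks $\mu(j)$ first.\footnote{Under unrestricted lists, $\mu(j)$ may be $\emptyset$. The reports then differ in their order of unacceptable partners, which is part of a report in our model.} If lists are complete and $j$ is unmatched, allow any report. No such change enlarges the set of options that $j$ prefers to $\mu(j)$. Hence $\mu$ remains stable in the graph without $e$, and $r$ still gives $i$ an outcome at least as good as $p$.

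Let $r'\in\mathcal R$ delete the pair formed by $i$ and $p$. By \Cref{lm:selector}, we can choose among these reports of $j$ so that $\varphi$ runs $r$ when $i$ is truthful and $r'$ when she reports $P_i'$. In the second case she does not receive $p$, so by \eqref{eq:best} she receives something worse. Thus $P_i'$ is harmful at some explanation, and the degree of $\varphi$ is at least $n-1$.

For part~(ii), suppose that a nearly stable mechanism is strategy-proof. Choose four disjoint cycles with four agents each, and let all other agents find no one acceptable. Designate one doctor and one hospital in each cycle. A cycle has three \emph{states}: all members report cyclic preferences, or the designated doctor alone drops her second choice, or the designated hospital alone does. This defines $3^4=81$ profiles.

Fix one cycle and the states of the other three. If this cycle contained no blocking pair in any of its three states, then by \Cref{lm:cycle} one of its designated agents would gain from dropping her second choice. Hence each cycle contains a blocking pair at no fewer than $27$ of the profiles. The $81$ profiles thus have at least $108$ blocking pairs in total. One of them has at least two, a contradiction.
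\end{proof}

\section{Omitted examples}\label[appendix]{sec:example}

\begin{example}\label{exp:low}
This example gives a stable mechanism whose degree is below that of $\DAD$ under unrestricted lists.

Let $G$ be complete, with doctors $a,b,c$ and hospitals $h,y$. Let $\varphi$ run $\DAH$ if $h$ reports $c$ as acceptable, and $\DAD$ otherwise. Suppose that the true list of $h$ is $a,b,\emptyset$. It observes only one other agent, $c$, who finds no hospital acceptable.

Reporting $a,b,c,\emptyset$ does not change the set of stable matchings at any explanation. It moves $h$ from its worst stable partner to its best. The gain is strict when $a,y,b,h$ have cyclic preferences in this order. Thus $\varphi$ has degree at most one, whereas $\DAD$ has degree three.
\end{example}

\begin{example}\label{exp:coin}
This example shows that a fair coin between $\DAD$ and $\DAH$ does not attain degree four under complete lists.

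Let $h$ observe the block used in the proof of \Cref{thm:complete}. If $h$ is truthful, then at every explanation it receives $b$ under $\DAD$ and $a$ under $\DAH$.

Let $h$ report $a,c,b,\dots$. Under $\DAH$, hospital $h$ proposes to $a$ and $y$ proposes to $b$. Neither can be rejected before the other, so $h$ still receives $a$. Under $\DAD$, it receives $a$ or $b$, and it receives $a$ when $c$ ranks $h$ first. The manipulation is safe, so this random mechanism has degree at most three.
\end{example}

\end{document}
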